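\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\cal C}}
\newcommand{\HH}{{\cal H}}

\title{On an integral categorification of the arrow polynomial and the extended bracket for virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We categorify the arrow polynomial of virtual links over the integers, with one new grading for every arrow number. We also prove that the arrow polynomial determines every invariant obtained by weighting the states of the bracket with a function of the state graph, so that the same homology categorifies the extended bracket. This answers two questions of Dye, Kauffman and Manturov. Their multiple grading has to be given up: we show that the differential preserving it does not square to zero, even modulo two. The new homology decides whether a diagram with one virtual crossing is classical. It also computes the virtual crossing number for a family of links on which that number is unbounded and the arrow polynomial is trivial.
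\end{abstract}

\section{Introduction}

This paper constructs a homology theory with integer coefficients for oriented virtual links whose Euler characteristic is the {\it arrow polynomial} of Dye and Kauffman \cite{DK,ExtBr} and Miyazawa \cite{Miy}. That polynomial is the state sum
\begin{equation}
\langle K\rangle_A=\sum_S A^{\alpha(S)-\beta(S)}d^{\|S\|-1}\prod_{c\in S}K_{n(c)},\qquad d=-A^2-A^{-2}.\label{arrow}
\end{equation}
Here $\alpha(S)$ and $\beta(S)$ count the $A$- and $B$-smoothings of $S$, $\|S\|$ is the number of its loops, $n(c)$ is the arrow number of a loop, and $K_0=1$.
\bigbreak

Dye, Kauffman and Manturov \cite{DKM} gave two constructions. The first uses the dotted gradings of \cite{AddGr} and sees only the parity of $n(c)$. The second, their main theorem, is meant to see all of (\ref{arrow}). It uses a {\it multiple grading} and a {\it vector grading}, and is stated over $\Z_2$. They asked whether there is a categorification over $\Z$, whether the extended bracket of \cite{ExtBr} can be categorified, and whether homology ever sharpens the known estimates. The later work of Kaestner and Kauffman \cite{KK} uses the same construction over $\Z_2$.
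\bigbreak

One would like to lift that construction to $\Z$. This is impossible, because it does not define a complex (Theorem \ref{fail}). We record the arrow numbers differently, by the injective substitution
\begin{equation}
A^{-2}=-q,\qquad dK_n=qt_n+q^{-1}t_n^{-1}\quad(n\ge1),\label{subst}
\end{equation}
and make the exponent of each $t_n$ a grading. Our main result, Theorem \ref{main}, says that this gives an invariant complex over $\Z$. It needs no additivity of the labels on the loops, and it also categorifies Miller's homological arrow polynomial \cite{Mil}. The place of the multiple grading is taken by highest weights for an action of a product of copies of $SL_2$ (Theorem \ref{sl2}).
\bigbreak

Theorem \ref{univ} shows that an invariant having the form of the extended bracket contains nothing beyond the arrow polynomial, which settles the second question. For the third, the homology gives a lower bound on the virtual crossing number. The bound is exact for every link having a diagram with one virtual crossing (Theorem \ref{detect}). It exceeds the bound from the arrow polynomial by arbitrarily large amounts, for knots as well as for links (Theorem \ref{gap}).
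\bigbreak

The local formulas for our differential are those of Asaeda, Przytycki and Sikora \cite{APS} and of the $\Z_2$ theory of Manturov and Nikonov \cite{MN}. These theories are defined on a fixed surface and distinguish contractible loops from the others, a distinction that does not survive stabilization. We use the arrow number in place of the homotopy class, together with Manturov's signs \cite{Man} and the filtration argument of \cite{AddGr,DKM}. The $SL_2$ action is modelled on that of Grigsby, Licata and Wehrli \cite{GLW}. The applications use a theorem of Xie and Zhang \cite{XZ} and cancellations found in \cite{EKT,Big}.

\section{The Arrow Polynomial $\langle K\rangle_A$}

Draw a classical crossing with both strands pointing up, so that it has a left and a right incoming end and a left and a right outgoing end. The oriented smoothing $I$ joins left to left and right to right. The disoriented smoothing $E$ joins the two incoming ends by one cusp and the two outgoing ends by another. The positive and negative crossings expand as
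$$\sigma=AI+A^{-1}E,\qquad \sigma^{-1}=A^{-1}I+AE.$$
We write $\tau$ for a virtual crossing of two upward strands.

Let $c$ be a loop or an arc of a state, with a chosen direction. Count $+\frac12$ for each cusp that $c$ passes from the left end to the right end, and $-\frac12$ for each of its other cusps. Call the total $a(c)$. Two consecutive cusps cancel under the rule of \cite{DK,ExtBr} exactly when their signs are opposite. Thus the arrow number of a loop is $n(c)=|a(c)|$. The normalized arrow polynomial is $W[K]=(-A^3)^{-wr(K)}\langle K\rangle_A$.

Resmoothing one crossing gives a {\it bifurcation} of type $2\to1$, $1\to2$ or $1\to1$, according to the numbers of loops involved. Directions on a state are {\it coherent} at a crossing if the two arcs of the smoothing start at opposite ends of the crossing. In that case the resmoothed state inherits directions, and the bifurcation is not of type $1\to1$.

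The following facts are known \cite{DK,DKM}. We prove them in our notation.

\begin{lm}\label{basic}
(a) In a tangle without virtual crossings, every closed state loop has $a=0$. The value of $a$ on a state arc depends only on its endpoints and on the orientations at the boundary of the tangle.

(b) If $c_1,c_2$ merge into $c$, or $c$ splits into $c_1,c_2$, with coherent directions, then $a(c)=a(c_1)+a(c_2)$.

(c) In any state, $\sum_c n(c)$ is at most the number of virtual crossings.
\end{lm}

\begin{proof}
Regard all crossings as double points. Number the regions so that the number rises by one on crossing an edge from its left to its right, and give each edge the number of the region on its left. At a double point the two left ends have some number $k$ and the two right ends have $k+1$. Along a state curve the number therefore changes by twice the contribution to $a$ at a cusp, by $\pm1$ at a virtual crossing, and nowhere else. This proves (a). It also shows that $2n(c)$ is at most the number of passages of $c$ through virtual crossings, which gives (c). For (b), coherent directions pass the two cusps of $E$ in opposite senses.
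\end{proof}

\section{Khovanov homology for virtual knots}

We recall Manturov's integral version \cite{Man} of the Khovanov complex \cite{Kh}. A directed loop $c$ carries the free abelian group $V_c$ with basis $1,X$. Reversing the direction replaces $X$ by $-X$. We use the maps
$$m(1\otimes1)=1,\quad m(1\otimes X)=m(X\otimes1)=X,\quad m(X\otimes X)=0,$$
$$\Delta(1)=1\otimes X+X\otimes1,\quad \Delta(X)=X\otimes X.$$
Let $\Z^S$ be the free abelian group on the loops of $S$, and let $\det S$ be its top exterior power. Put
$$\C(K)=\bigoplus_S\ \det S\otimes\bigotimes_{c\in S}V_c .$$
Up to sign, the basic chains are the {\it enhanced states}, in which every loop carries $1$ or $X$. If $K$ has $n_+$ positive and $n_-$ negative crossings, their gradings are
$$i=\beta(S)-n_-,\qquad j=\beta(S)+\#1-\#X+n_+-2n_-.$$

At each crossing $x$ choose one of the four ends, $p_x$. Direct the arcs of both smoothings away from $p_x$ and from the end opposite to it. If two different loops are incident to $x$, let $c_1$ be the one through $p_x$ and $c_2$ the other. The partial differential $\partial_x$ changes the $A$-smoothing at $x$ to the $B$-smoothing. In the bases given by these directions it is
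$$\begin{array}{ll}
(c_1\wedge c_2\wedge\omega\mapsto c\wedge\omega)\otimes m&\mbox{for a $2\to1$-bifurcation,}\\
(c\wedge\omega\mapsto c_1\wedge c_2\wedge\omega)\otimes\Delta&\mbox{for a $1\to2$-bifurcation,}\\
0&\mbox{for a $1\to1$-bifurcation.}
\end{array}$$
Set $\partial=\sum_x\partial_x$. Since we need the signs explicitly, we include a proof of Manturov's result.

\begin{lm}\label{signs}
Changing $p_x$ multiplies $\partial_x$ by a sign independent of the state, and so does not change $(\C(K),\partial)$ up to isomorphism. Moreover, $\partial^2=0$.
\end{lm}

\begin{proof}
Moving $p_x$ to the opposite end keeps the directions and exchanges $c_1,c_2$, so it negates $\partial_x$. Moving $p_x$ to the other end of its $A$-arc reverses the directions, keeps the order of the $A$-arcs and exchanges the $B$-arcs. The substitution $X\mapsto-X$ preserves $m$ and negates $\Delta$, so this move preserves $\partial_x$. A sign on $\partial_x$ is absorbed by rescaling the states that are $B$-smoothed at $x$.

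Consider the face of the cube given by two crossings $x,y$. Suppose first that its initial state cannot be directed coherently at both. Take a path across the face that has no $1\to1$-bifurcation, say $x$ followed by $y$, and choose directions coherent at $x$. If $y$ splits a loop, they are coherent at $y$. If $y$ merges two loops, they can be made coherent at $y$ by reversing a loop not incident to $x$, unless both loops were produced by a split at $x$. So only this last case occurs, and the composite is $m\Delta$ with one intermediate loop reversed. It sends $1$ to $\pm(X-X)=0$ and $X$ to $0$. Hence both paths give zero.

Now suppose that there are directions coherent at both crossings, and choose $p_x,p_y$ to induce them. The maps on the factors $V_c$ commute by the Frobenius relations. We check that the maps on the determinants anticommute.

Suppose that each of $x,y$ has the same type on both paths. One of the four states, $S$, has the most loops. The groups for the other three are the quotients of $\Z^S$ by $\delta_x$, by $\delta_y$ and by both, where $\delta=c_1-c_2$ at the crossing concerned. A split acts by $\omega\mapsto\delta\wedge\omega$ and a merge by its inverse. The claim follows from $\delta_x\wedge\delta_y=-\delta_y\wedge\delta_x$.

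Otherwise both paths have type $2\to1\to2$, or both have type $1\to2\to1$. In the first case $x$ and $y$ join the same two loops. Take $p_x,p_y$ on the same initial loop. They then lie on different final loops, so the two paths differ by one transposition. In the second case one loop passes $x,y,x,y$ in this order. Let $p_y,p_x$ be the ends by which it enters two consecutive passages. They lie on the same loop after the split at $x$, and on different loops after the split at $y$. Again the paths differ by one transposition.
\end{proof}

\section{Grading Considerations for the Arrow Polynomial}

The multiple grading of \cite{DKM} is the collection of nonzero arrow numbers of a state. For the vector grading, a loop with arrow number $2^{k-1}l$, $l$ odd, contributes $+1$ to the $k$-th coordinate if it carries $X$, and $-1$ if it carries $1$. The proposed differential $\partial'$ is the part of $\partial$ that preserves both gradings. To recover a monomial of (\ref{arrow}) from the multiple grading, one must count arrow numbers with multiplicity. The text of \cite{DKM,KK} speaks of a set, so we treat both readings.

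\begin{thm}\label{fail}
With or without multiplicities, there is a diagram for which $(\partial')^2\ne0$ over $\Z_2$.
\end{thm}

\begin{proof}
Consider a state of a closed virtual braid on two strands. Between two cyclically consecutive smoothings $E$ there is exactly one loop. Its arrow number is $1$ or $0$ according as the number of intervening letters $\tau$ is odd or even.

With multiplicities, take the closure of $\sigma\tau\sigma\tau\sigma^{-1}\tau$. It has the following face, in which we list the arrow numbers of each state:
$$\begin{array}{ccc}
EIE\ (0,1)&\longrightarrow&EEE\ (1,1,1)\\
\downarrow&&\downarrow\\
EII\ (1)&\longrightarrow&EEI\ (1,0).
\end{array}$$
The multiple grading kills the path through $EEE$. The other path gives $1\otimes1\mapsto1\mapsto1\otimes X\ne0$.

Without multiplicities, take the closure of $\sigma\tau\sigma\tau\sigma^{-1}\tau\sigma\tau$ and the face
$$\begin{array}{ccc}
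IEEE\ (0,1,1)&\longrightarrow&EEEE\ (1,1,1,1)\\
\downarrow&&\downarrow\\
IEIE\ (0,0)&\longrightarrow&EEIE\ (1,1,0).
\end{array}$$
The path through $IEIE$ is killed. The other path gives
$$1\otimes1\otimes X\mapsto\Delta(1)\otimes1\otimes X\mapsto\Delta(1)\otimes X\ne0.$$
Every term here has multiple grading $\{1\}$ and vector grading zero.
\end{proof}

The case analysis in \cite{DKM} omits the first face and takes faces of the second kind to commute. No other choice of local maps or coefficients repairs the first face. If the monomial of a state is to be preserved, the composite $\Delta m$ along its lower path must vanish. But the proof of invariance under the first Reidemeister move requires this $m$ to be surjective and this $\Delta$ to be injective.

\section{$\Z$-categorification with general gradings}

\subsection{General setup}

Let $\Lambda$ be any set with a distinguished element $0$. Suppose that every state loop $c$ of every diagram has a label $\lambda(c)\in\Lambda$, unchanged by detour moves and by resmoothing crossings not incident to $c$. We impose the following {\it labelling conditions}.
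\begin{enumerate}
\item If one of the three loops of a $2\to1$- or $1\to2$-bifurcation has label $0$, then the other two have equal labels.
\item If states on the two sides of a Reidemeister move agree outside the disc of the move and are isotopic inside it, then corresponding loops have equal labels.
\item A loop lying inside the disc of a Reidemeister move has label $0$.
\end{enumerate}
These follow from the integer labelling conditions of \cite{DKM}. They hold for $\lambda(c)=n(c)$ by Lemma \ref{basic}. They also hold for the labels of \cite{Mil}, which are the vectors of intersection numbers of $c$ with the components of the link on a supporting surface, taken up to an overall sign. Indeed, that vector is a linear function of the homology class of $c$.

The {\it weight} of an enhanced state is
$$w=\sum_{\lambda(c)\ne0}\pm\,\varepsilon_{\lambda(c)}\ \in\ \bigoplus_{\lambda\ne0}\Z\varepsilon_\lambda,$$
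with the sign $+$ if $c$ carries $1$ and $-$ if $c$ carries $X$. The {\it total weight} $\bar w$ is the sum of the coordinates of $w$. Let $\partial_0$ be the part of $\partial$ that preserves $w$.

\begin{thm}\label{main}
Under the labelling conditions, $\partial_0^2=0$ over $\Z$. The graded chain homotopy type of $(\C(K),\partial_0)$, and hence its homology $\HH^{i,j,w}(K)$, is an invariant of oriented virtual links. There is a spectral sequence from $\HH(K)$ to the integral Khovanov homology of $K$, and
\begin{equation}
\sum_{i,j,w}(-1)^iq^jt^w\,{\rm rank}\,\HH^{i,j,w}(K)
=(-1)^{n_-}q^{n_+-2n_-}\sum_S(-q)^{\beta(S)}\prod_{c\in S}z_{\lambda(c)},\label{euler}
\end{equation}
where $z_0=q+q^{-1}$ and $z_\lambda=qt_\lambda+q^{-1}t_\lambda^{-1}$ for $\lambda\neq0$.

For the labelling by arrow numbers, (\ref{euler}) is the image of $d\,W[K]$ under (\ref{subst}), and it determines $W[K]$.
\end{thm}

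{\bf Part 1. The complex and its Euler characteristic.}

We list the components of $\partial$ according to the labels of the three loops. By condition 1 there are four cases. Below, $\lambda\ne0$, and $v$ stands for $1$ or $X$.
\begin{itemize}
\item All three labels are $0$. Then $m$ and $\Delta$ preserve $w$.
\item Loops labelled $(0,\lambda)$ merge into, or split from, a loop labelled $\lambda$. The components $1\otimes v\mapsto v$ and $v\mapsto X\otimes v$ preserve $w$. The remaining ones, $X\otimes1\mapsto X$ and $1\mapsto1\otimes X$, lower $\bar w$ by $2$.
\item Loops labelled $(\lambda,\lambda)$ merge into, or split from, a loop labelled $0$. The components $1\otimes X\mapsto X$, $X\otimes1\mapsto X$ and $1\mapsto\Delta(1)$ preserve $w$. The remaining ones, $1\otimes1\mapsto1$ and $X\mapsto X\otimes X$, lower $\bar w$ by $2$.
\item No label is $0$. Every component lowers $\#1-\#X$ by $1$, and so lowers $\bar w$ by $1$.
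\end{itemize}
Thus $\partial-\partial_0$ strictly lowers $\bar w$. So $\bar w$ filters the Khovanov complex, and $\partial_0$ is the differential of the associated graded complex. This gives $\partial_0^2=0$ and the spectral sequence.

Formula (\ref{euler}) is a count of enhanced states. The comparison with (\ref{arrow}) follows from $d=q+q^{-1}$ and
$$(-A^3)^{-wr(K)}A^{\alpha(S)-\beta(S)}=(-1)^{n_-}q^{n_+-2n_-}(-q)^{\beta(S)}.$$
The elements $z_1,z_2,\dots$ are algebraically independent over $\Q(q)$, so the substitution loses nothing.
\bigbreak

{\bf Part 2. Invariance.}

Detour moves do not change the complex. For the Reidemeister moves we follow \cite{BN,BNfast}, keeping track of signs. We use the following cancellation principle. Suppose that $\C=P\oplus Q\oplus R$ as graded groups, and that the component $\phi:P\to Q$ of the differential $D$ is an isomorphism. Then $P\oplus DP$ is a contractible subcomplex, complementary to $R$ as a group. So $\C$ is homotopy equivalent to the quotient, which is $R$ with differential
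$$D_{R\to R}-D_{P\to R}\,\phi^{-1}D_{R\to Q}.$$

For a smoothing $t$ of the disc of the move, let $\C(t)$ be the sum over all smoothings outside the disc, with the differential coming from the outside crossings. If $O$ is a small circle in the disc, write $O$ first in every exterior product and fix a direction on it. Then
$$\C(t\cup O)=\C(t)_1\oplus\C(t)_X$$
according to the element carried by $O$. Each summand is $\C(t)$ with its differential negated. By conditions 1 and 3 and the list in Part 1, we have:
\begin{quote}
$(*)$ Merging $O$ with an arc restricts to $\pm{\rm id}:\C(t)_1\to\C(t)$. Splitting $O$ off an arc has component $\pm{\rm id}:\C(t)\to\C(t)_X$. The signs do not depend on anything outside the disc.
\end{quote}
Indeed, the signs record only whether $O$ is $c_1$ or $c_2$, and which direction the crossing gives to $O$.

For the first move the complex is $\C(t\cup O)\to\C(t)$ or $\C(t)\to\C(t\cup O)$. Cancelling the isomorphism in $(*)$ leaves $\C(t)_X$ or $\C(t)_1$, with no correction term. Either is isomorphic to $\C(t)$.

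For the second move the complex has the form
$$\C(t')\longrightarrow\C(t'\cup O)\oplus\C(t)\longrightarrow\C(t'),$$
where $t$ is the tangle after the move. Cancel the first term against $\C(t')_X$; here $D_{R\to Q}=0$. Then cancel $\C(t')_1$ against the last term; here $D_{P\to R}=0$. What remains is $\C(t)$. In both moves the changes of $n_\pm$ restore the gradings $i$ and $j$.

Forget the orientations. Every third move is then a composite of second moves and the move $\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$, where $\sigma_k$ has $A$-smoothing $1$ and $B$-smoothing the Temperley--Lieb diagram $e_k$. Index the smoothings of $\sigma_1\sigma_2\sigma_1$ by binary words. The smoothing $101$ is $e_1\cup O$, and $100$, $001$, $111$ are all $e_1$. Cancel $100$ against $101_X$, and then $101_1$ against $111$. The only correction that survives is a map from $001$ to $110$. By $(*)$ it is a fixed sign times the old map from $100$ to $110$. We obtain
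\begin{equation}
\C(1)\longrightarrow\C(e_1)\oplus\C(e_2)\longrightarrow\C(e_1e_2)\oplus\C(e_2e_1).\label{third}
\end{equation}
Each of the six maps is, up to sign, the partial differential of the single resmoothing that relates its two tangles.

The other side of the move reduces to the same form, with the same labels by condition 2. By $(*)$ and Lemma \ref{signs}, its six maps differ from those of (\ref{third}) by six signs that do not depend on anything outside the disc. To compute them we may use the planar braid closure, with all labels $0$. There every composite in (\ref{third}) consists of two multiplications and is nonzero. The squares ending at $e_1e_2$ and at $e_2e_1$ anticommute in both complexes, so the product of the signs around each square is $+1$. These two squares generate the cycles of the underlying graph, which has five vertices and six edges. Hence multiplying the five summands by suitable signs identifies the two complexes, whatever lies outside the disc. This proves Theorem \ref{main}.\qed

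\subsection{A replacement for the multiple grading}

From now on the labels are arrow numbers. In this case $\partial_0$ equals the auxiliary map $\partial_{vect}$ of \cite{DKM}, which preserves the vector grading alone. To see this in the last case of Part 1, note that among three nonzero integers $k,l,k\pm l$ some $2$-adic valuation occurs exactly once. The other cases are immediate. So $\partial_{vect}$ is always a differential, and it preserves a finer grading than the one that defines it. It also has a symmetry.

\begin{thm}\label{sl2}
For each $n\ge1$ the algebraic group $SL_2$ acts on $(\C(K),\partial_0)$, preserving $i$ and $j-\bar w$, with weight grading $w_n$. These actions commute, and the equivalences of Theorem \ref{main} respect them. Hence
$$\HH(K)\otimes\Q=\bigoplus_{\mu=(\mu_1,\mu_2,\dots)}M_\mu(K)\otimes\bigotimes_n{\rm Sym}^{\mu_n}(\Q^2),$$
where the bigraded spaces $M_\mu(K)$ are invariants indexed by finite multisets of positive arrow numbers.
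\end{thm}

\begin{proof}
Direct each loop with $n(c)\ne0$ so that $a(c)>0$. Let the $n$-th copy of $SL_2$ act on $V_c$, in the resulting basis $1,X$, by the standard representation if $n(c)=n$ and trivially otherwise. Now apply Lemma \ref{basic}(b). In the second case of Part 1, the directions given by the crossing agree with the chosen ones on both loops labelled $n$, or on neither. So the maps identify the two standard representations. In the third case they agree on exactly one of the two loops. The maps become
$$v\otimes v'\mapsto\pm\det(v,v')X,\qquad 1\mapsto\pm(1\otimes X-X\otimes1),\qquad X\mapsto0,$$
and these are equivariant. The equivalences of Part 2 are built from these maps, signs, and the decomposition of $V_O$, on which the action is trivial. The last statement is complete reducibility.
\end{proof}

\section{The extended bracket}

The {\it state graph} of a state is obtained by keeping each disoriented smoothing $E$ as a four-valent vertex, so that its two cusps stay paired. It is an oriented virtual graph, taken up to detour moves, and it may contain circles without vertices. For such a graph $G$, let $\|G\|$ and $P[G]=\prod K_{n(c)}$ be the number of loops and the monomial of the underlying state. The extended bracket of \cite{ExtBr} has the form
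\begin{equation}
F(K)=\sum_SA^{\alpha(S)-\beta(S)}d^{\|S\|-1}[S],\label{ext}
\end{equation}
where $[S]$ is a rational combination of graphs obtained from the state graph by reduction rules. We shall not need the rules.

\begin{thm}\label{univ}
Let $G\mapsto[G]$ be any function from state graphs to an abelian group $M$. If $(-A^3)^{-wr(K)}F(K)\in M[A^{\pm1}]$ is an invariant of oriented virtual links, then $[G]$ depends only on $P[G]$. Consequently $F(K)$ is the image of $\langle K\rangle_A$ under a fixed linear map, and its normalization is determined by the Euler characteristic of $\HH(K)$.
\end{thm}

\begin{proof}
Put $f(G)=d^{\|G\|-1}[G]$, and extend $f$ to diagrams having both vertices and crossings by expanding the crossings. Since $E=A\sigma-A^2I$, the value on such a diagram is a linear combination of values of $F$. So $f$ is unchanged by second and third moves, and is multiplied by $-A^3$ by a positive curl, even when there are vertices elsewhere.

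Write $(a,b|r,s)$ for a vertex with incoming edges $a,b$ and outgoing edges $r,s$, each pair read from left to right. Write $\{a\to r\}$ for the joining of two edges. The symbol $\sim$ means that the values of $[\,\cdot\,]$ agree however the pictures are completed to graphs. Each relation below also holds with left and right exchanged, by the same proof.

Expanding a positive curl on $G$ gives
$$-(A^3+A^{-1})[G\cup O]+A^{-1}[G']=-A^3[G],$$
where $G'$ has a vertex at the curl. Comparing coefficients, we see that circles without vertices may be added freely, and that
\begin{equation}(a,x|r,x)\sim\{a\to r\}.\label{r1}\end{equation}
In the second move with oppositely oriented strands, three of the four terms now cancel, because $d+A^2+A^{-2}=0$. The fourth has the same number of loops as the other side of the move. Hence
\begin{equation}(x,a|y,r)(y,b|x,s)\sim\{a\to s,\ b\to r\}.\label{r2}\end{equation}

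The second move with parallel strands gives $E^2=dE$ under $f$. The third move then gives
$$Y:=E_1E_2E_1-E_1=E_2E_1E_2-E_2 .$$
Therefore $YE_1=YE_2=dY$, and $YE_2E_1=d^2Y$. In any completion, the graphs $E_1$, $E_1E_2E_1$ and $E_1E_2E_1E_2E_1$ have the same number $\ell$ of loops. So $f(Y)=d^{\ell-1}\eta$ and $f(YE_2E_1)=d^{\ell-1}\eta'$ with $\eta,\eta'\in M$. The equation $\eta'=d^2\eta$ forces $\eta=0$. Thus $f(Y)=0$, that is,
\begin{equation}(a,b|x,z)(g,x|h,y)(y,z|r,s)\sim(a,b|r,s)\{g\to h\}.\label{r3}\end{equation}

Now consider
$$(a,b|x,z)(g,x|h,y)(y,z|r,s)(h,u|g,p).$$
We may apply (\ref{r2}) to the second and fourth vertices. Alternatively we may apply (\ref{r3}) to the first three, and then the reflection of (\ref{r1}) to the fourth. Comparing the results gives
\begin{equation}(a,b|p,z)(u,z|r,s)\sim(a,b|r,s)\{u\to p\}.\label{r4}\end{equation}
Next consider $(a,b|p,z)(a',b'|y,u)(y,z|r,s)$. We may apply (\ref{r4}) to the first and third vertices, or its reflection to the second and third. This gives
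\begin{equation}(a,b|r,s)(a',b'|p,u)\sim(a,b|p,u)(a',b'|r,s).\label{r5}\end{equation}

By (\ref{r1}), (\ref{r4}) and their reflections, any two consecutive cusps of opposite signs can be removed without changing $[G]$ or $P[G]$. When none remain, a loop with arrow number $n$ consists of $2n$ cusps of one sign, and so is determined by $n$. Two such reduced graphs with the same monomial differ only in their circles without vertices and in the pairing of incoming with outgoing cusps. By (\ref{r5}), the pairing can be changed by any transposition.
\end{proof}

The theorem also constrains the reduction rules. For example, the closure of $E\tau E\tau$ and two disjoint copies of the closure of $E\tau$ both have monomial $K_1^2$. Any version of the rules that keeps these two graphs apart fails to give an invariant.

\section{Applications}

Let $vc(K)$ be the virtual crossing number. Give $K_n$ degree $n$; the estimate of \cite{DK} is then $\deg\langle K\rangle_A\le vc(K)$. Define
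$$h(K)=\max\Big\{\sum_n n|w_n|\ :\ \HH^{*,*,w}(K)\ne0\Big\}.$$

\begin{thm}\label{bound}
For every virtual link, $\deg\langle K\rangle_A\le h(K)\le vc(K)$.
\end{thm}

\begin{proof}
An enhanced state of weight $w$ has at least $|w_n|$ loops with arrow number $n$, so the second inequality follows from Lemma \ref{basic}(c). If $\prod K_n^{\mu_n}$ is a monomial of maximal degree in $\langle K\rangle_A$, then no other monomial contributes to the coefficient of $t^\mu$ in (\ref{euler}). That coefficient is therefore nonzero.
\end{proof}

To find homology in a given weight it suffices, by universal coefficients, to find it modulo two. For a classical tangle $T$ and a crossingless matching $\pi$ of its ends, define a complex $B(T,\pi)$ over $\Z_2$. It is spanned by the smoothings of $T$ whose arcs form $\pi$, with $1$ or $X$ on each closed loop. Among closed loops the differential is given by $m$ and $\Delta$. In addition, a loop carrying $1$ may merge into an arc, and an arc may split off a loop carrying $X$. There are no other components. Up to normalization, the Euler characteristic of $B(T,\pi)$ is the coefficient of $\pi$ in the bracket of $T$.

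Let $T$ be a classical tangle with two incoming ends below and two outgoing ends above. Closed components are allowed. Call $T$ {\it split} if it is isotopic, fixing the ends, to two one-strand tangles side by side.

\begin{lm}\label{split}
If $B(T,E)$ is acyclic, then $T$ is split.
\end{lm}

\begin{proof}
Join the left ends of $T$ to its right ends around an annulus. This gives a link $L$ in a solid torus, meeting a meridian disc $D$ in two points. The annular Khovanov complex of $L$ lies in annular degrees $0,\pm2$, and modulo two its parts in degrees $\pm2$ are copies of $B(T,E)$. So the rational annular Khovanov homology of $L$ is supported in annular degree $0$. Xie and Zhang \cite{XZ} prove that this happens if and only if $L$ lies in a ball. Hence some meridian disc $D'$ misses $L$.

Choose $D'$ transverse to $D$, with disjoint boundary and with the fewest circles of intersection. Suppose that there is such a circle, and take one that is innermost on $D'$. It bounds discs $\delta'\subset D'$ and $\delta\subset D$. The sphere $\delta\cup\delta'$ meets $L$ an even number of times, so $\delta$ contains neither or both of the points of $L\cap D$. If it contains neither, surgery of $D'$ along an innermost disc in $\delta$ lowers the number of circles, a contradiction. If it contains both, a push-off of $(D\setminus\delta)\cup\delta'$ misses $D$ and $L$. In all cases some meridian disc misses $D\cup L$. It separates the left ends of $T$ from the right ends.
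\end{proof}

Let $\widehat T$ be the one-strand virtual tangle obtained from $T\tau$ by closing its right strand. Let $L(T_1,\dots,T_N)$ be the closure of $\widehat T_1\cdots\widehat T_N$. In every state of $\widehat T$, the two arcs of $T$ belong to a single long arc. It has $a=0$ if they form $I$, and $a=1$ if they form $E$. The remaining loops have arrow number $0$. Both statements about $a$ follow from Lemma \ref{basic}(a).

\begin{thm}\label{detect}
If none of $T_1,\dots,T_N$ is split, then $L=L(T_1,\dots,T_N)$ has $h(L)=vc(L)=N$. If $K$ has a diagram with one virtual crossing, then $K$ is classical if and only if $\HH(K)$ is supported in weight zero.
\end{thm}

\begin{proof}
An enhanced state of $L$ has weight $\varepsilon_N$ exactly when the arcs of every $T_k$ form $E$ and the long loop carries $1$. By Part 1, the complex in this weight is $\bigotimes_kB(T_k,E)$ modulo two. Its homology is nonzero by Lemma \ref{split} and the K\"unneth formula. So $N\le h(L)\le vc(L)\le N$.

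A diagram with one virtual crossing represents $L(T)$, where $T$ is the complement of that crossing in the sphere. If $T$ is not split, then $h(K)=1$. If $T$ is split, then after an isotopy of $T$ the Gauss code is that of two classical one-strand tangles joined in series. So $K$ is classical, and $h(K)=0$.
\end{proof}

The arrow polynomial has neither of these properties.

\begin{thm}\label{gap}
Let $N\ge1$.

(a) There is a virtual link $L_N$ with $N+1$ components such that $W[L_N]=d^N$, as for the unlink, while $h(L_N)=vc(L_N)=N$.

(b) There is a virtual knot $J_N$ with $\deg\langle J_N\rangle_A\le3N$ and $h(J_N)=vc(J_N)=4N$.
\end{thm}

\begin{proof}
(a) We use the identity behind the links of Eliahou, Kauffman and Thistlethwaite \cite{EKT}, and verify it directly. For the moment tangles are unoriented. Represent a bracket $xI+yE$ by the pair $(x,x+dy)$. These pairs multiply coordinatewise when tangles are stacked. The crossing $\sigma$ gives $(A,-A^{-3})$, and a circle around both strands gives $(-A^6-A^{-6},d)$.

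Let $R$ consist of two vertical strands encircled by the closed braid $\sigma^3$, which has them as its axis. In the annulus that closed braid has bracket $A^3(z^2-1)-A^{-9}$, where $z$ is the core. Hence $R$ gives $(A^{15}+A^3,\ A^7+A^3+A^{-1}-A^{-9})$, and $\sigma^{-3}R$ gives $(A^{12}+1,\ 1-A^8-A^{12}-A^{16})$. Let $\rho$ be the quarter turn, which exchanges $I$ and $E$. Since
$$\langle\sigma^3\rangle=A^3I+(A-A^{-3}+A^{-7})E,$$
the last pair is also that of $-A^9d\,\langle\rho(\sigma^3)\rangle$. Therefore
$$T=\sigma^{-3}\rho(\sigma^{-3}R)\qquad\mbox{has}\qquad\langle T\rangle=-A^9d\,I.$$

The arcs of $T$ join its ends as those of $I$ do. Orient them upward. The two strands of $\sigma^{-3}R$ are then oppositely oriented. The outer twist, the inner twist and the trefoil contribute $-3$, $3$ and $3$ to the writhe, and the other crossings cancel. So the normalized bracket of $T$ is $dI$. By Lemma \ref{basic}(a), a classical tangle enters the arrow polynomial only through its bracket. Hence $L_N=L(T,\dots,T)$ has $W[L_N]=d^N$.

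If $T$ were split, so would be the tangle $\sigma^{-3}\rho(\sigma^{-3})$ obtained by deleting the trefoil. Its bracket would be a multiple of $I$, so $\langle\rho(\sigma^{-3})\rangle$ would be proportional to $\langle\sigma^3\rangle$. This would mean
$$(A^{-1}-A^3+A^7)(A-A^{-3}+A^{-7})=1,$$
which is false. Now apply Theorem \ref{detect}.
\medbreak

(b) We use a tangle derived from Bigelow's element of the Burau kernel on six strands \cite{Big}. The same phenomenon, a vanishing top coefficient with nonvanishing homology, occurs in Ren's counterexample to the wrapping number conjecture \cite{Ren}. In the braid
$$(\sigma_2^{-1}\sigma_1^3\sigma_2^{-1})(\sigma_4\sigma_5^{-3}\sigma_4)$$
join the third and fourth ends at the top, and likewise at the bottom. Call the resulting four-strand tangle $U$.

A smoothing of $U$ gives the identity matching $1$ exactly when the arcs in the two halves form $(1,1)$, $(e_2,1)$ or $(1,e_4)$. The coefficients of $1$ and $e_2$ in the bracket of the first half are $A$ and $A\,b(A)$, where
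$$b(A)=-A^6+2A^2-A^{-2}+A^{-6}.$$
For the second half, replace $A$ by $A^{-1}$. The three kinds of smoothing thus contribute $d$, $b(A)$ and $b(A^{-1})$, whose sum is zero.

Nevertheless $B(U,1)$ is not acyclic. Smoothings of the second and third kinds differ at two or more crossings, so no differential joins them. In the quantum degree corresponding to $A^6$ there is no chain of the first kind. In that degree the chains of the second kind form a direct summand, with Euler characteristic $\pm1$.

The arcs of $U$ join the two outer top ends, join the two outer bottom ends, and join each middle end to the one above it. So the planar closure of $U\sigma_1\sigma_3$ is a knot. Orient it, and insert $N$ copies of $\widehat{\sigma^2}$ into each of the four closing arcs. On the arcs oriented against the direction of the closure, form these copies by closing the left strand, which changes the sign of $a$. The result is a knot $J_N$ with $4N$ virtual crossings. In each state the $k$-th closing arc, read in the direction of the closure, contributes an integer $a_k$ with $0\le a_k\le N$. By Lemma \ref{basic}(a), the value of $a$ on a loop is the signed sum of the $a_k$ along it.

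Suppose that the arcs of $U\sigma_1\sigma_3$ do not form the identity. Then some loop runs through two adjacent closing arcs in opposite directions. Since $|a_k-a_{k+1}|\le N$, we get $\sum n(c)\le3N$. The remaining states cancel in the arrow polynomial, by the computation above. Thus $\deg\langle J_N\rangle_A\le3N$.

Finally, an enhanced state of weight $4\varepsilon_N$ must have the identity matching, all $a_k=N$, and $1$ on the four long loops. Modulo two the complex in this weight is
$$B(U,1)\otimes B(\sigma^2,E)^{\otimes4N}.$$
The coefficient of $E$ in $\langle\sigma^2\rangle$ is $1-A^{-4}\ne0$, so no factor is acyclic. Hence $4N\le h(J_N)\le vc(J_N)\le4N$.
\end{proof}

Every state of $L_N$ has at most one loop with nonzero arrow number. So the dotted grading of \cite{DKM} takes only the values $0,\pm1$ on these links, and the full weight is needed to read off $N$ from the gradings.

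\section{Open questions}

Kaestner and Kauffman \cite{KK} reported no knot that homology distinguishes from the unknot while the arrow polynomial does not. Theorem \ref{gap}(a) gives such examples among links, but the closed component of $T$ is essential to our proof. Is there a virtual knot with $W[K]=1$ and $h(K)>0$?
\bigbreak

Labels satisfying our conditions need not come from intersection numbers. Is there such a labelling that takes nonzero values on links that are null-homologous in their supporting surfaces? All arrow numbers vanish for those links, and Theorem \ref{main} would apply to the new labelling without change.

\end{document}
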